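\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\adj}{adj}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\oPhi}{\overline{\Phi}}

\begin{document}

\title{Steady three-dimensional rotational flows: optimal regularity and global minimality via streamline coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

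\begin{abstract}
We study steady incompressible Euler flows $v=\nabla f\times\nabla g$ in a periodic slab, the Bernoulli function and the boundary values of $(f,g)$ being given. Near a constant flow, Buffoni and S\'er\'e obtained solutions in $H^5$ from data in $H^7$. We show that it is enough for the data to be small in $C^{1,\alpha}$, for some $\alpha>0$, and that the solution is then as regular as the data, in H\"older and Sobolev spaces as well as in the smooth and analytic classes. In particular, data in $H^{s+1/2}$ of the slab give solutions in $H^s$ for every $s>2$. Counterexamples show that the half derivative and the conditions $s>2$ and $\alpha>0$ are optimal. For a bounded Bernoulli function, the solution is the unique global minimizer of the associated functional. In Sobolev spaces, existence persists near every smooth flow that crosses the slab and has a coercive second variation.
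\smallskip

\noindent
{\em Mathematics subject classification (AMS, 2020):} 35Q31, 76B03, 76B47, 35G60, 35A15.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{On steady flows between two parallel planes}

Buffoni and Wahl\'en \cite{BuWa}, and then Buffoni and S\'er\'e \cite{BuSe}, used two stream functions to construct solutions of
$$(v\cdot\nabla)v=-\nabla p,\qquad \Div v=0\qquad\text{in } D=(0,L)\times\RR^2 .$$
Their methods, respectively Nash--Moser iteration and Kato's theory of locally coercive problems, both lose derivatives. Our purpose is to determine the exact regularity theory of their problem.

Points of $D$ are written $\bx=(x,\by)=(x,y,z)$. The word \emph{periodic} refers to given periods $P_y,P_z$ in $y,z$, and $\sP=(0,L)\times(0,P_y)\times(0,P_z)$. Fix an affine map $\oPhi=(\overline f,\overline g)$ such that $\overline v=\nabla\overline f\times\nabla\overline g$ satisfies $\overline v_1\neq0$. The \emph{data} are
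\begin{itemize}
\item a map $\Phi_\partial:\partial D\to\RR^2$ such that $\Phi_\partial-\oPhi$ is periodic;
\item a function $H\in C^1(\RR^2)$ whose gradient has the periods $P_y\partial_y\oPhi$ and $P_z\partial_z\oPhi$.
\end{itemize}
We call $\Phi=(f,g)$ \emph{admissible} if it is Lipschitz continuous, $\Phi-\oPhi$ is periodic and $\Phi=\Phi_\partial$ on $\partial D$. (In \cite{BuSe}, admissible pairs are of class $C^2$.) A \emph{solution} is an admissible pair that satisfies, in the sense of distributions and with $v=\nabla f\times\nabla g$,
\begin{equation}\label{eq:main}
\mathcal N(\Phi):=\begin{pmatrix}-\Div(\nabla g\times v)+\partial_fH(f,g)\\ -\Div(v\times\nabla f)+\partial_gH(f,g)\end{pmatrix}=0 .
\end{equation}
This is the Euler--Lagrange equation of
$$I(\Phi)=\int_\sP\Big\{\frac12|\nabla f\times\nabla g|^2+H(f,g)\Big\}\,d\bx .$$
If $\Phi$ and $v$ are of class $C^1$ in $D$, it reads $\nabla g\cdot\curl v=-\partial_fH$, $\nabla f\cdot\curl v=\partial_gH$. Then $v\times\curl v=\nabla(H(\Phi))$, so $v$ solves the Euler equation with $p=H(\Phi)-\frac12|v|^2$.

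In \cite{BuWa,BuSe}, $\Phi_\partial$ is the trace of a map $\widetilde\Phi_0$ defined in $D$. Theorem~1.1 of \cite{BuWa} gives $\Phi\in H^{6+j}$ if $\widetilde\Phi_0-\oPhi$ is small in $H^{13+j}$ and $H$ is small in $C^{11+j}$. The smallness depends on $j$, and the existence of $C^\infty$ solutions is left open there. Theorem~1 of \cite{BuSe}, the best result known to us, gives $\Phi\in H^5$ if $\widetilde\Phi_0-\oPhi$ is small in $H^7$ and $\nabla H$ is small in $W^{5,\infty}$. That solution is shown to be unique and minimizing in a small ball of $H^5$.

Below, norms are taken over a period cell. We use the spaces $W^{s,q}$, $1\le q\le\infty$, always with the convention that \emph{$s$ is not an integer unless $q=2$}. Thus $W^{s,2}=H^s$, and $W^{s,\infty}$ is the H\"older space $C^s$.

\begin{thm}\label{thm:main}
Let $0<\alpha<1$. There are $\varepsilon,\rho,c,C>0$, depending only on $\alpha,L,P_y,P_z$ and $\nabla\oPhi$, such that the following holds whenever
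$$\delta:=\|\Phi_\partial-\oPhi\|_{C^{1,\alpha}(\partial D)}+\|\nabla H\|_{C^\alpha}\le\varepsilon .$$
\begin{enumerate}
\item[(i)] There is a solution $\Phi$ with $\|\Phi-\oPhi\|_{C^{1,\alpha}(\overline D)}\le C\delta$. Its velocity $v$ is of class $C^1$ in $D$.
\item[(ii)] For all $s\ge1+\alpha$ and all $q$ for which the right-hand side is finite,
$$\|\Phi-\oPhi\|_{W^{s,q}(\sP)}\le C_{s,q}\big(\|\Phi_\partial-\oPhi\|_{W^{s,q}(\partial D)}+\|\nabla H\|_{W^{s-1,q}}\big).$$
If the data are of class $C^\infty$, or real-analytic, then so is $\Phi$ on $\overline D$.
\item[(iii)] $\Phi$ is the only solution with $\|\nabla(\Phi-\oPhi)\|_{L^\infty}\le\rho$.
\item[(iv)] If $H$ is bounded, every admissible pair $\widehat\Phi$, with velocity $\widehat v$, satisfies
\begin{equation}\label{eq:min}
I(\widehat\Phi)\ge I(\Phi)+c\int_\sP\Big\{|\widehat v-v|^2+\min\big(1,|\widehat\Phi-\Phi|^2\big)\Big\}\,d\bx .
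\end{equation}
If $H$ is unbounded, then $\inf I=-\infty$, but \eqref{eq:min} still holds when $\|\widehat\Phi-\Phi\|_{L^\infty}\le1$.
\end{enumerate}
\end{thm}

\begin{rems}
The number $\varepsilon$ does not depend on $s$ or $q$, and the norms in (ii) need not be small. By the trace and Sobolev theorems, for every real $s>2$,
\begin{equation}\label{eq:sob}
\widetilde\Phi_0-\oPhi\text{ small in }H^{s+1/2}(\sP),\quad \nabla H\text{ small in }H^{s-1}\quad\Longrightarrow\quad \Phi-\oPhi\text{ small in }H^s(\sP).
\end{equation}
The case $s=5$ contains Theorem~1 of \cite{BuSe}.
\end{rems}

\subsection{Optimality, and other reference flows}

None of the exponents above can be improved.

\begin{thm}\label{thm:sharp}
Let $\oPhi=(y,z)$ and $s>2$.
\begin{enumerate}
\item[(a)] With $H=0$, there are maps $\widetilde\Phi_0$ arbitrarily close to $\oPhi$ in $H^{s+1/2}(\sP)$ for which the solution lies in no $H^t(\sP)$, $t>s$.
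\item[(b)] The same conclusion holds for some data with $\Phi_\partial-\oPhi$ arbitrarily small in $H^{s+1}(\partial D)$ and $\nabla H$ arbitrarily small in $H^{s-1}$.
\item[(c)] There are smooth maps $\widetilde\Phi_0$ arbitrarily close to $\oPhi$ in $H^{5/2}(\sP)$, and arbitrarily small linear functions $H$, for which there is no solution in $C^2(\overline D)$, whether small or not.
\item[(d)] For some $\rho>0$ and $H=0$, there are smooth maps $\Phi_\partial$ arbitrarily close to $\oPhi$ in $C^1(\partial D)$ for which no solution satisfies $\|\nabla(\Phi-\oPhi)\|_{L^\infty}<\rho$.
\end{enumerate}
\end{thm}

Both \cite{BuWa} and \cite{BuSe} use the fact that the reference flow is constant. It turns out that their basic coercivity inequality is sufficient by itself.

\begin{thm}\label{thm:general}
Let $s>2$. Let $\Phi^*\in C^\infty(\overline D)$ be a solution for smooth data $(\Phi^*_\partial,H^*)$, such that $v_1^*$ does not vanish in $\overline D$. Assume that, for some $c>0$ and with $H=H^*$,
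\begin{equation}\label{eq:coer}
\frac{d^2}{dt^2}I(\Phi^*+t\varphi)\Big|_{t=0}\ge c\|\varphi\|_{L^2(\sP)}^2
\end{equation}
for all smooth periodic $\varphi$ vanishing on $\partial D$. If $\|\Phi_\partial-\Phi_\partial^*\|_{H^s(\partial D)}+\|\nabla H-\nabla H^*\|_{H^{s-1}}$ is small enough, there is a solution $\Phi\in C^1(\overline D)\cap H^s(\sP)$. It tends to $\Phi^*$ in $C^1$ as this quantity tends to zero, and it is smooth if the data are smooth.

Hypothesis \eqref{eq:coer} holds for every irrotational flow with $v_1^*\neq0$ and for every parallel flow $v^*=(\mu(y,z),0,0)$ with $\mu\ne0$.
\end{thm}

\begin{rems}
Any two smooth positive fluxes at $x=0$ and $x=L$ with the same integral are those of an irrotational flow. It has $v_1>0$ by the maximum principle, and it has stream functions by the Appendix of \cite{BuWa}. So the flux in Theorem~\ref{thm:general} can be far from constant. For parallel flows, $\nabla H^*$ can be large too.

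For $H=0$, \eqref{eq:main} describes force-free magnetic fields with prescribed footpoints, as in Parker's problem \cite{Parker} (see \cite{Low} for a review, and \cite{vB,ZL} for perturbative studies). By Theorem~\ref{thm:main}, every smooth footpoint displacement that is small in $C^{1,\alpha}$ has a smooth equilibrium of least energy. We do not decide whether smooth solutions exist for arbitrary large data with positive flux.
\end{rems}

Rotational flows with other boundary conditions were constructed by Alber \cite{Alber} and, for the Grad--Rubin conditions, in \cite{ASV,SV}. In those works the map from entrance points to exit points is not prescribed.

Our proofs use $(x,f,g)$ as independent variables, with $x$ in the role of time. The idea that Lagrangian coordinates remove the loss of derivatives, and thereby solve a two-point problem, is due to Ebin and Marsden \cite{EM} for the time-dependent equation. The new difficulty is that here the system is partly elliptic in $x$, and the velocity is one derivative rougher than the streamlines. That derivative is recovered after integration in $x$, in spaces of the type introduced by Chemin and Lerner \cite{CL}. The proof of \eqref{eq:min} adapts to steady flows the use of the pressure as a multiplier in Brenier's least action principle \cite{Brenier}; Buffoni \cite{Bu} developed that principle for generalized steady flows. Tangential differentiation of a coercive form, used in Section~\ref{sec:general}, comes from \cite{KN,BuWa}, and translations are used as parameters as in \cite{EM,Ang}. Standard facts on Littlewood--Paley theory can be found in \cite{BCD}.

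\section{The problem near a constant flow}

\subsection{Preliminary remarks}

Write $\oPhi=R(\by-xb)+a_0$, where $\det R=\overline v_1$ and $b=(\overline v_2,\overline v_3)/\overline v_1$. Replacing $\Phi$ by $R^{-1}(\Phi-a_0)$ and $H$ by $\overline v_1^{-2}H(R\,\cdot+a_0)$ multiplies $I$ by a positive constant. We may therefore assume that
$$\oPhi=\by-xb,\qquad \overline v=(1,b).$$
Let $\TT=\RR^2/(P_y\mathbb Z\times P_z\mathbb Z)$, $\Omega=(0,L)\times\TT$ and $d(x)=x(L-x)/L$. On functions of $(x,a)\in\Omega$, the operators $\nabla,\Div,\curl$ act on $a$ only, and $\partial_a$ denotes the Jacobian matrix in $a$. We put $A\wedge B=A_1B_2-A_2B_1$, write $\langle\cdot\rangle$ for the mean over $\TT$, and let $\Pi$ be the orthogonal projection onto the divergence-free fields on $\TT$.

\subsubsection*{Streamline coordinates}
Suppose that $\Phi(x,\cdot)$ has an inverse $X(x,\cdot)$ and that $\Psi(x,a)=(x,X(x,a))$ is bi-Lipschitz and preserves orientation. This holds if $\nabla(\Phi-\oPhi)$ is uniformly small. Set
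$$J=\det\partial_aX,\qquad A=\adj\partial_aX=J(\partial_aX)^{-1},\qquad w=X_x .$$
Since $v$ is tangent to the level curves of $\Phi$ and $v_1=\det\partial_\by\Phi$,
$$u=(u_1,u_\perp):=v\circ\Psi=(1,w)/J .$$
The $1$-form $v\cdot d\bx$ pulls back to $e\,dx+(\partial_aX^Tu_\perp)\cdot da$, where $e=u_1+u_\perp\cdot w$. For a Lipschitz test function $\varphi=(F,G)$ and $\chi=\varphi\circ\Psi$, it follows that
$$\int_\sP v\cdot(\nabla F\times\nabla g+\nabla f\times\nabla G)\,d\bx=\int_\Omega\big\{e\Div\chi-(\partial_aX^Tu_\perp)\cdot\chi_x\big\}\,dx\,da .$$
Hence, in the weak sense,
\begin{equation}\label{eq:weber}
J\,\mathcal N(\Phi)\circ\Psi=\mathcal W:=\partial_x(\partial_aX^Tu_\perp)-\nabla e+J\nabla H(a).
\end{equation}
The function $H$ is no longer composed with the unknown. We shall also use the Piola identity $\sum_i\partial_{a_i}A_{ik}=0$ and its consequence
\begin{equation}\label{eq:piola}
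\det\partial_a\widehat X-\det\partial_aX=\Div\Big(\tfrac12\adj(\partial_a\widehat X+\partial_aX)\,(\widehat X-X)\Big).
\end{equation}

Write $X=a+xb+\xi$. The boundary conditions become $\xi(0)=\xi_0$ and $\xi(L)=\xi_L$, with $\xi_0,\xi_L$ obtained by inverting $\Phi_\partial$. We take as unknown $U=(j,Z)$, from which we define
$$J=1+j,\qquad W=Z+jb,\qquad w=b+W,\qquad V=Z/J,\qquad \xi=\xi_0+\int_0^xW,$$
so that $u=(1/J,b+V)$. The relation $J=\det\partial_aX$ is now one of the equations to be solved. We have
$$\partial_aX^Tu_\perp=b+Z-jV+\partial_a\xi^TV+\nabla(b\cdot\xi),\qquad e-b\cdot W=1+|b|^2-j+b\cdot Z+\frac{j^2+|Z|^2}{J}.$$
Therefore the equations $\partial_x(J-\det\partial_aX)=0$ and $\mathcal W=0$ read
\begin{equation}\label{eq:lin}
j_x-b\cdot\nabla j-\Div Z=N_1,\qquad Z_x+\nabla(j-b\cdot Z)=N_2,
\end{equation}
where
\begin{equation}\label{eq:N}
\begin{aligned}
N_1&=\nabla W_1\wedge\nabla\xi_2+\nabla\xi_1\wedge\nabla W_2,\\
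N_2&=\partial_x\big(jV-\partial_a\xi^TV\big)+\nabla\frac{j^2+|Z|^2}{J}-J\nabla H,\\
N_3&=\curl(jV)-\sum_{i=1}^2\nabla V_i\wedge\nabla\xi_i-\int_0^x\nabla j\wedge\nabla H .
\end{aligned}
\end{equation}
The third quantity satisfies $\curl N_2=\partial_xN_3$. The key fact is that $N_3$ contains only first derivatives of $\xi$, $U$ and $H$. We add the conditions
\begin{equation}\label{eq:bc}
j(0)=j_0,\qquad j(L)=j_L,\qquad \Pi\int_0^L(Z+jb)\,dx=\Pi\ell,
\end{equation}
where $j_0=\det(\mathrm{Id}+\partial_a\xi_0)-1$, $j_L=\det(\mathrm{Id}+\partial_a\xi_L)-1$ and $\ell=\xi_L-\xi_0$.

\subsubsection*{Function spaces}
Let $S_k$, $k\ge0$, be the Fourier multiplier $\phi(2^{-k}n/c_0)$ on $\TT$. Here $\phi$ is smooth, equals $1$ for $|n|\le1$ and vanishes for $|n|\ge2$, and $c_0$ is so small that $S_0=\langle\cdot\rangle$. Put $\Delta_0=S_0$ and $\Delta_k=S_k-S_{k-1}$. For functions on $(0,L)$, let
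$$\|h\|_\sX=\|h\|_{L^1}+\|d\,h\|_{L^\infty}.$$
For $\sigma\ge\alpha$ and $1\le q\le\infty$, define
$$\|h\|_E=\big\|\big(\omega_k\|\Delta_kh\|_{\sX(L^q)}\big)_k\big\|_{\ell^q},\qquad \|h\|_M=\big\|\big(\omega_k\|\Delta_kh\|_{L^\infty(L^q)}\big)_k\big\|_{\ell^q},\qquad \|h\|_\sU=\|(h,h_x,\nabla h)\|_E,$$
with the weights
$$\omega_k=2^{k\alpha+(\sigma-\alpha)(k-2\sigma/\alpha)_+}.$$
For fixed $\sigma$, $\omega_k$ is comparable to $2^{k\sigma}$. Hence $M\subset L^\infty(0,L;W^{\sigma,q})$, and $\|\cdot\|_M$ is a norm of $W^{\sigma,q}(\TT)$ on functions independent of $x$.

The norms obtained for $(\sigma,q)=(\alpha,\infty)$ are denoted by $|\cdot|_E$, $|\cdot|_M$, $|\cdot|_\sU$. \emph{Constants written $C$ without indices do not depend on $\sigma$ or $q$.} Arguing block by block, we get
\begin{equation}\label{eq:emb}
\|h\|_E\le C\|h\|_M,\qquad \Big\|\int_0^xh\Big\|_M\le\|h\|_E,\qquad \|h\|_M\le C\|h\|_\sU .
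\end{equation}
The weights are chosen so that the following estimates, proved in Lemma~\ref{lem:prod} of the Appendix, are also uniform:
\begin{equation}\label{eq:prod}
\begin{aligned}
\|h_1h_2\|_E&\le C\big(|h_1|_M\|h_2\|_E+\|h_1\|_M|h_2|_E\big),\\
\|h_1h_2\|_B&\le C\big(|h_1|_B\|h_2\|_B+\|h_1\|_B|h_2|_B\big),\qquad B=M\text{ or }\sU .
\end{aligned}
\end{equation}

\subsection{The linear problem}

\begin{prop}\label{prop:lin}
Let $N_1,N_2,N_3\in E$ and $j_0,j_L,\ell$ be arbitrary, subject to $\curl N_2=\partial_xN_3$ and $\int_0^L\langle N_1\rangle\,dx=\langle j_L-j_0\rangle$. Then \eqref{eq:lin}, \eqref{eq:bc} has a unique solution, and
$$\|U\|_\sU\le C\big(\|(N_1,N_2,N_3)\|_E+\|(j_0,j_L,\ell,\partial_a\ell)\|_M\big).$$
\end{prop}

\begin{proof}
The mean of $U$ is found by integration in $x$, the last condition in \eqref{eq:bc} fixing $\langle Z(0)\rangle$. As the problem commutes with $\Delta_k$, we replace the data by their $k$-th blocks, $k\ge1$. It suffices to prove that
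\begin{equation}\label{eq:block}
2^k\|U\|_{\sX(L^q)}\le CQ,\qquad Q=\|(N_1,N_2,N_3)\|_{\sX(L^q)}+\|(j_0,j_L)\|_{L^q}+2^k\|\ell\|_{L^q},
\end{equation}
since $U_x$ is then given by \eqref{eq:lin}.

On the $k$-th block, symbols of order zero act on $L^q$ with norm at most $C$. For $t\geq0$, the multiplier $e^{-t(|n|\pm ib\cdot n)}$ is a translate of the Poisson kernel and acts with norm at most $Ce^{-c2^kt}$. Moreover, uniformly in $\mu>0$,
\begin{equation}\label{eq:X}
\|\mu e^{-\mu x}\|_\sX+\|\mu e^{-\mu(L-x)}\|_\sX\le C,\qquad \Big\|\int_0^L\mu e^{-\mu|x-t|}h(t)\,dt\Big\|_\sX\le C\|h\|_\sX .
\end{equation}
For the weighted part of the last inequality, use $d(x)\le d(t)+|x-t|$.

At a frequency $n\neq0$, put $\hat n=n/|n|$, $\hat n^\perp=(-\hat n_2,\hat n_1)$, $\gamma=b\cdot\hat n^\perp$ and $\partial_b=\partial_x-ib\cdot n$. Write the Fourier coefficient of $Z$ as $i\kappa\hat n+\zeta\hat n^\perp$. Then \eqref{eq:lin} becomes
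$$\zeta=\frac{N_3}{i|n|}+\lambda,\qquad (\partial_b\pm|n|)(j\pm\kappa)=N_1\pm N_4,\qquad N_4=|n|\gamma\zeta-iN_2\cdot\hat n,$$
where $\lambda$ does not depend on $x$. The general solution of the second pair of equations is
\begin{align*}
j+\kappa&=c_+e^{(ib\cdot n-|n|)x}+\int_0^xe^{(ib\cdot n-|n|)(x-t)}(N_1+N_4)\,dt,\\
j-\kappa&=c_-e^{(ib\cdot n+|n|)(x-L)}-\int_x^Le^{(ib\cdot n+|n|)(x-t)}(N_1-N_4)\,dt .
\end{align*}
The values $j(0)$ and $j(L)$ determine $c_\pm$ through a $2\times2$ system. Its determinant is $1-e^{-2|n|L}$, and its inverse is a symbol of order zero. By \eqref{eq:X},
\begin{equation}\label{eq:lam}
2^k\|U\|_{\sX(L^q)}\le C\big(Q+2^k\|\lambda\|_{L^q}\big).
\end{equation}

It remains to find $\lambda$. We have $j=j^0+\gamma\lambda\,m_n(x)$, where $j^0$ corresponds to $\lambda=0$ and
$$-\partial_b^2m_n+|n|^2m_n=|n|^2,\qquad m_n(0)=m_n(L)=0 .$$
The last condition in \eqref{eq:bc} is
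$$\Big(L+\gamma^2\int_0^Lm_n\,dx\Big)\lambda=\ell\cdot\hat n^\perp-\int_0^L\Big(\frac{N_3}{i|n|}+\gamma j^0\Big)dx .$$
Multiplying the equation for $m_n$ by $\overline{m_n}$ and integrating shows that $\int_0^Lm_n\,dx$ is real and non-negative. Also, $m_n$ is the sum of $(1+(b\cdot\hat n)^2)^{-1}$ and of the two exponentials above multiplied by symbols of order zero. So the factor in front of $\lambda$ is a symbol of order zero that is bounded below by $L$, and its reciprocal is a symbol of order zero too. Applying \eqref{eq:lam} to $j^0$ gives $2^k\|\lambda\|_{L^q}\le CQ$, and \eqref{eq:block} follows.
\end{proof}

\subsection{Proof of parts (i) and (ii) of Theorem \ref{thm:main}}\label{sec:proof}

Let $\sigma=s-1$ and $\sD=(\xi_0,\partial_a\xi_0,\xi_L,\partial_a\xi_L,\nabla H)$. By Lemma~\ref{lem:inv}, $|\sD|_M\le C\delta$, and $\|\sD\|_M$ is bounded by the right-hand side in (ii).

\subsubsection{The fixed point}
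For $U$ with $|U|_\sU$ small, let $\mathcal TU$ be the solution given by Proposition~\ref{prop:lin} for the right-hand sides \eqref{eq:N}. The compatibility condition holds because $N_1,j_0,j_L$ have zero mean.

By \eqref{eq:prod} and induction, $\|j^m\|_\sU\le(2C|j|_\sU)^{m-1}\|j\|_\sU$. Thus the series $1/J=\sum(-j)^m$ can be used on a ball $|j|_\sU\le\eta$ that does not depend on $(\sigma,q)$. By \eqref{eq:emb},
$$\|\partial_a\xi\|_M\le C\big(\|\sD\|_M+\|U\|_\sU\big),$$
and $\partial_x(\partial_a\xi^TV)=\partial_aW^TV+\partial_a\xi^TV_x$. Apart from $-\nabla H$, every term of \eqref{eq:N} is therefore a product of an element of $M$ and an element of $E$, or a first derivative of a product in $\sU$, or a primitive of a product of the first kind. Consequently, if $\eta$ is small and $|U|_\sU,|\widetilde U|_\sU,|\sD|_M\le\eta$, then
$$\|\mathcal TU\|_\sU\le C\|\sD\|_M+C\eta\|U\|_\sU,\qquad |\mathcal TU-\mathcal T\widetilde U|_\sU\le C\eta|U-\widetilde U|_\sU .$$
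Fix $\eta$ with $C\eta\le\frac12$, and then $\varepsilon$ so small that $|\sD|_M\le\eta/2$ and $4C|\sD|_M\le\eta$. The iterates $\mathcal T^m0$ converge for $|\cdot|_\sU$ to a fixed point $U$, and they are bounded by $2C\|\sD\|_M$ for every $(\sigma,q)$. By Fatou's lemma,
\begin{equation}\label{eq:U}
|U|_\sU\le C\delta,\qquad \|U\|_\sU\le C\|\sD\|_M .
\end{equation}

The difference $J-\det\partial_aX$ is independent of $x$ and vanishes at $x=0$, so it is zero. By \eqref{eq:bc}, $\xi(L)-\xi_L=\nabla\varphi$ for some periodic $\varphi$, and the two maps $a+\xi(L)$ and $a+\xi_L$ have the same Jacobian determinant. Then \eqref{eq:piola} gives $\Div(\widetilde A\nabla\varphi)=0$, with $\widetilde A$ uniformly close to $\mathrm{Id}$. Multiplying by $\varphi$ and integrating, we get $\nabla\varphi=0$. Thus $\xi(L)=\xi_L$, and by \eqref{eq:weber} the map $\Phi(x,\cdot)=X(x,\cdot)^{-1}$ is a solution.

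\subsubsection{Regularity in $x$}\label{sec:regx}
From $e=J|u|^2$ and $\partial_aw^Tu_\perp=|u|^2\nabla J+\frac J2\nabla|u|^2$, we obtain
$$\mathcal W=\partial_aX^TV_x+J\nabla\big(H-\tfrac12|u|^2\big).$$
Hence
\begin{equation}\label{eq:evol}
j_x=\Div(AW),\qquad V_x=-A^T\nabla\big(H-\tfrac12|u|^2\big),\qquad \partial_x\partial_a\xi=\partial_aW .
\end{equation}
By the Piola identity, $Y=(j,V,\partial_a\xi,\nabla H)$ solves a system
\begin{equation}\label{eq:Y}
Y_x=\sum_{i=1}^2\partial_{a_i}\big(\mathcal A_i(Y)\big)+\mathcal B(Y),
\end{equation}
where $\mathcal A_i$ and $\mathcal B$ are analytic on $\{j>-1\}$ and vanish at $0$. Also $|Y|_M\le C\delta$ and $\|Y\|_M\le C\|\sD\|_M$.

Write $\sigma=m+\beta$, with $m$ an integer and $0\le\beta<1$. Let $\partial^\nu$ be a derivative in $(x,a)$ of order at most $m$. After the $x$-derivatives have been eliminated by \eqref{eq:Y}, the functions $\partial^\nu Y$, $\partial^\nu(\mathcal A_i(Y))$ and $\partial^\nu(\mathcal B(Y))$ are expressions of order at most $m$ in the variable $a$, in the sense of Lemma~\ref{lem:moser}. That lemma bounds them in $L^\infty(0,L;W^{\beta,q}(\TT))$. Applying $\partial^\nu$ to \eqref{eq:Y}, and using Lemma~\ref{lem:mixed} if $\beta>0$, we get
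$$\|Y\|_{W^{\sigma,q}(\Omega)}\le C_{\sigma,q}\|\sD\|_M .$$
In particular $\|Y\|_{C^\alpha(\overline\Omega)}\le C\delta$. The Jacobian matrix of $\Psi$ is a polynomial in $Y$, and $\Phi-\oPhi=-\xi\circ\Psi^{-1}$. So Lemmas~\ref{lem:moser} and \ref{lem:inv} give the estimates in (i) and (ii). Smooth data give a smooth solution, since $\varepsilon$ does not depend on $s$.

Suppose that the data are analytic. For $t\in\mathbb C^2$ with small imaginary part, the translates $\sD(\cdot+t)$ depend holomorphically on $t$ and satisfy $|\sD(\cdot+t)|_M\le2|\sD|_M$. The contraction argument applies to complex-valued functions, with $|Z|^2$ read as $Z\cdot Z$. Its fixed point is a uniform limit of holomorphic functions of $t$, and it equals $U(x,\cdot+t)$ for real $t$. Thus $Y(x,\cdot)$ has a bounded holomorphic extension to a strip, uniformly in $x$. Since $Y$ is smooth, its Taylor series at any point $(x_0,a)$ is the formal solution of \eqref{eq:Y} with Cauchy data $Y(x_0,\cdot)$. The Cauchy--Kovalevskaya majorants then give $|\partial^\nu Y|\le K^{1+|\nu|}\nu!$ on $\overline\Omega$, for some $K$. So $\Psi$ and $\Phi$ are analytic.

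\subsubsection{Interior estimates}
By \eqref{eq:U} and the definition of $\sX$, the first derivatives of $U$ are bounded in $C^\alpha(\TT)$ by $C\delta/d(x)$. Let $0<t\le L/8$. Lemma~\ref{lem:mixed}, applied to $\partial_aU$ on the slab $\{d>t\}$, bounds $\partial_aU$ by $C\delta/t$ in $C^\alpha(\{d>t\})$. By \eqref{eq:evol}, the same bound holds for $U_x$, hence for $\nabla v$. In particular $v\in C^1(D)$, which completes the proof of (i) and (ii).

The pressure $p=H(\Phi)-\frac12|v|^2$ satisfies $-\Delta p=\sum_{i,k}\partial_iv_k\,\partial_kv_i$, and its oscillation on a ball of radius $d/2$ is at most $C\delta$. The interior Schauder estimate on that ball gives the last part of the following bound, which is needed in Section~\ref{sec:min}:
\begin{equation}\label{eq:int}
|v-\overline v|+d\,|\nabla v|+d^2|\nabla^2p|\le C\delta\qquad\text{in }D .
\end{equation}

\subsection{Appendix}

We gather the technical lemmas used above. The first is a version of Bony's paraproduct estimate in which the constant is uniform.

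\begin{lemma}\label{lem:prod}
The inequalities \eqref{eq:prod} hold with $C$ independent of $\sigma\ge\alpha$ and of $q$.
\end{lemma}

\begin{proof}
Write $h_1h_2=\sum_{l\ge0}S_lh_1\,\Delta_lh_2+\sum_{l\ge1}S_{l-1}h_2\,\Delta_lh_1$. Only the indices $l\ge k-2$ contribute to the $k$-th block, and
$$\Delta_k(S_lh_1\,\Delta_lh_2)=S_lh_1\,\Delta_l\Delta_kh_2+[\Delta_k,S_lh_1]\Delta_lh_2 .$$
The first term vanishes unless $|k-l|\le1$. Summation over the blocks of $h_1$ gives
$$\|S_lh_1\|_{L^\infty(L^\infty)}\le C|h_1|_M,\qquad \|S_lh_1(\cdot+t)-S_lh_1\|_{L^\infty(L^\infty)}\le C|t|^\alpha|h_1|_M\quad(t\in\RR^2).$$
The kernel of $\Delta_k$ is a Schwartz function rescaled by $2^{-k}$. Therefore
$$\Big\|\Delta_k\sum_lS_lh_1\,\Delta_lh_2\Big\|_{\sX(L^q)}\le C|h_1|_M\Big(\|\Delta_kh_2\|_{\sX(L^q)}+2^{-k\alpha}\sum_{l\ge k-2}\|\Delta_lh_2\|_{\sX(L^q)}\Big).$$
We claim that $2^{-k\alpha}\omega_k\le4\cdot2^{-(l-k)\alpha}\omega_l$ for $l\ge k-2$. This is clear if $l\ge k$. If $l<k\le2\sigma/\alpha$, then $\omega_k\le4\omega_l$. If $l<k$ and $k>2\sigma/\alpha$, then $\omega_k\le4^\sigma\omega_l$ and $2^{-k\alpha}\le4^{-\sigma}$.

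Young's inequality for sequences now bounds the first sum by $C|h_1|_M\|h_2\|_E$. The second sum is treated in the same way, with the roles of $\sX$ and $L^\infty$ exchanged. The same proof works in $M$. The inequality in $\sU$ follows from Leibniz' rule and \eqref{eq:emb}.
\end{proof}

In the next two lemmas, $\mathcal O$ is $\TT$ or $\Omega$, and $\sigma=m+\beta$ as above. An \emph{expression of order at most $m$} in $Y$ is a finite sum of terms
$$T=c(Y)\,\partial^{\nu_1}Y_{i_1}\cdots\partial^{\nu_k}Y_{i_k},\qquad k\ge1,\quad |\nu_1|+\dots+|\nu_k|\le m,$$
where $c$ is smooth near the range of $Y$ and the $\nu_i$ may vanish.

\begin{lemma}\label{lem:moser}
If $Y\in C^\alpha(\overline{\mathcal O})\cap W^{\sigma,q}(\mathcal O)$, then $\|T\|_{W^{\beta,q}}\le K\|Y\|_{W^{\sigma,q}}$, where $K$ depends on $Y$ only through a bound for $\|Y\|_{C^\alpha}$ and a compact set containing its range.
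\end{lemma}

\begin{proof}
By extending $c$ and $Y$, we may work on a torus. Let $\sigma'=\sum|\nu_i|+\beta$; the case $\sigma'=0$ is trivial. For $0\le t<\sigma'$, H\"older's inequality gives
$$\|\Delta_kY\|_{L^{q\sigma'/t}}\le K2^{-kt}\,2^{-k\alpha(1-t/\sigma')}\|Y\|_{W^{\sigma',q}}^{t/\sigma'} .$$
So $Y$ is bounded by $K\|Y\|_{W^{\sigma',q}}^{t/\sigma'}$ in the Besov space $B^t_{q\sigma'/t,1}$. For $t=\sigma'$ we use the norm of $W^{\sigma',q}$ instead.

A first difference of $T$ is a sum of products in which exactly one factor is differenced, and a difference of $c(Y)$ is bounded by one of $Y$. Take $t=|\nu|+\beta$ for the differenced factor and $t=|\nu_i|$ for the others. These numbers add up to $\sigma'$, so H\"older's inequality bounds the Gagliardo seminorm of $T$ by $K\|Y\|_{W^{\sigma',q}}$. The same exponents bound $\|T\|_{L^q}$. They also justify, by approximation, the product and chain rules for such expressions.
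\end{proof}

\begin{lemma}\label{lem:inv}
Let $\Psi$ be a $C^{1,\alpha}$ diffeomorphism of $\overline{\mathcal O}$ with Jacobian matrix $\Psi'=B+Y$, where $B$ is constant and invertible. Then
$$\|(\Psi^{-1})'-B^{-1}\|_{W^{\sigma,q}}\le K\|Y\|_{W^{\sigma,q}},$$
where $K$ depends on $\Psi$ only through bounds for $\|Y\|_{C^\alpha}$ and $\|(\Psi')^{-1}\|_{L^\infty}$.
\end{lemma}

\begin{proof}
By the chain rule, each derivative of order at most $m$ of $(\Psi^{-1})'-B^{-1}$ has the form $T\circ\Psi^{-1}$, with $T$ an expression of order at most $m$ in $Y$. Apply Lemma~\ref{lem:moser} and the invariance of $W^{\beta,q}$, $0\le\beta<1$, under bi-Lipschitz maps.
\end{proof}

\begin{lemma}\label{lem:mixed}
Let $0<\beta<1$ and $T_x=\partial_{a_1}T_1+\partial_{a_2}T_2+T_0$ in $\Omega$. If $T,T_0,T_1,T_2$ are bounded by $K$ in $L^\infty(0,L;W^{\beta,q}(\TT))$, then $\|T\|_{W^{\beta,q}(\Omega)}\le C_{\beta,q}K$.
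\end{lemma}

\begin{proof}
Only the increments in $x$ have to be estimated. By the equation,
$$\|\Delta_k(T(\cdot+t,\cdot)-T)\|_{L^q((0,L-t)\times\TT)}\le\min(1,2^kt)\,2^{-k\beta}c_k,\qquad \|(c_k)\|_{\ell^q}\le C_{\beta,q}K .$$
Sum over $k$ and multiply by $t^{-\beta}$. By Young's inequality, the result is bounded in $L^q(dt/t)$ by $C_{\beta,q}K$.
\end{proof}

\section{The problem near a locally coercive flow}\label{sec:general}

This section contains the proof of Theorem~\ref{thm:general}.

\subsection{Preliminary remarks}

As $xb$ is periodic, we may normalize so that $\oPhi=\by$. Thus $b=0$ and $Z=w$. The mean of $v_1^*$ is $1$, so $v_1^*>0$. Each $\Phi^*(x,\cdot)$ is then a covering of $\TT$ of degree one, that is, a diffeomorphism.

We take $q=2$, $\sigma=s-1>1$ and $0<\alpha<\min(1,s-2)$, and \emph{we replace $\sX$ by $L^1(0,L)$}. The inequalities \eqref{eq:emb}, \eqref{eq:prod} and Proposition~\ref{prop:lin} remain true, with the same proofs. Constants may now depend on $s$ and $\Phi^*$. By Bernstein's inequality, the norms $\|\cdot\|$ dominate the norms $|\cdot|$. So $M$ and $\sU$ are algebras, and $M\cdot E\subset E$. We write $L^2H^\sigma$ for $L^2(0,L;H^\sigma(\TT))$ and note that
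$$\sU\subset M\subset L^\infty H^\sigma\subset L^2H^\sigma\subset E .$$
The spaces $E$ and $\sU$ are invariant under composition with $\Psi^*$ and its inverse. Indeed, these compositions are bounded on every $H^{\pm N}(\TT)$, uniformly in $x$, so they map the $l$-th block to the $k$-th with norm $O(2^{-N|k-l|})$.

Let $\sY$ be the Banach space of all $(F_1,F_2,k_0,k_L,\ell)\in E\times E\times H^\sigma\times H^\sigma\times\Pi H^s$ such that
$$\int_0^L\langle F_1\rangle\,dx=\langle k_L-k_0\rangle,\qquad \curl F_2=\partial_xF_3\quad\text{for some }F_3\in E .$$
The norm includes the infimum of $\|F_3\|_E$. Define
$$\mathcal F(U,\sD)=\Big(\partial_x(J-\det\partial_aX),\ \mathcal W,\ j(0)-j_0,\ j(L)-j_L,\ \Pi\big(A^*(L)(\xi(L)-\xi_L)\big)\Big).$$
By \eqref{eq:lin} and \eqref{eq:N}, $\mathcal F$ is a smooth map with values in $\sY$, defined for $U$ near $U^*$ in $\sU$ and $(\xi_0,\xi_L,\nabla H)\in H^s\times H^s\times H^{\sigma}$. It vanishes at $(U^*,\sD^*)$. Let $\sL$ be its derivative in $U$ at this point.

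Until Subsection~\ref{sec:end}, we drop the stars and denote variations by dots. Thus
$$\dot\xi=\int_0^x\dot Z,\qquad \dot u_1=-\dot j/J^2,\qquad \dot u_\perp-w\dot u_1=\dot Z/J .$$
The first two components of $\sL\dot U$ are
\begin{equation}\label{eq:L}
\begin{aligned}
\sL_1&=\partial_x\big(\dot j-\Div(A\dot\xi)\big),\\
\sL_2&=\partial_x\big(\partial_aX^T\dot u_\perp-\partial_au_\perp^T\dot\xi\big)-\nabla\big(\dot u_1+w\cdot\dot u_\perp-\partial_xu_\perp\cdot\dot\xi\big)+\dot j\,\nabla H .
\end{aligned}
\end{equation}

\subsection{An estimate from below}

Let $\sH$ be the Hilbert space of vector fields $\psi$ with $\psi_x,\Div\psi\in L^2(\Omega)$ and $\psi(0)=\psi(L)=0$. Truncation of Fourier series shows that $C_c^\infty(\Omega)$ is dense in $\sH$. For $\psi\in\sH$, insert $\dot\xi=\partial_aX\psi$ and $\dot j=\Div(J\psi)$ in \eqref{eq:L}, and set $\mathfrak b(\psi,\chi)=-\int_\Omega\sL_2\cdot\chi$. After integration by parts, $\mathfrak b$ is the integral of a bilinear form in $(\psi,\psi_x,\Div\psi)$ and $(\chi,\chi_x,\Div\chi)$ with smooth coefficients. Since
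$$J\dot u=(-\Div\psi,\ \partial_aX\psi_x-w\Div\psi)+O(|\psi|),$$
we have
$$\mathfrak b(\psi,\psi)\ge\int_\Omega J^{-1}\big\{(\Div\psi)^2+|\partial_aX\psi_x-w\Div\psi|^2\big\}-C\|\psi\|_{L^2}\|\psi\|_\sH\ge c\|\psi\|_\sH^2-C\|\psi\|_{L^2}^2 .$$
For smooth $\psi$, the variation $\partial_aX\psi$ of $X$ corresponds to the variation $\varphi=-\psi\circ\Psi^{-1}$ of $\Phi$. Differentiating \eqref{eq:weber} at a solution shows that $\mathfrak b(\psi,\psi)$ is the left-hand side of \eqref{eq:coer}. Combining the two lower bounds gives
\begin{equation}\label{eq:coerH}
\mathfrak b(\psi,\psi)\ge c\|\psi\|_\sH^2\qquad(\psi\in\sH).
\end{equation}

Let us check the two examples. For an irrotational flow, $H$ is constant. With $\varphi=(F,G)$ and $v^1=\nabla F\times\nabla g+\nabla f\times\nabla G$, the second variation is
$$\int_\sP\big\{|v^1|^2+2v\cdot(\nabla F\times\nabla G)\big\}=\int_\sP|v^1|^2 .$$
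As $v^1\cdot\nabla f=-v\cdot\nabla F$ and $v^1\cdot\nabla g=-v\cdot\nabla G$, Poincar\'e's inequality along the streamlines gives \eqref{eq:coer}. For a parallel flow, $w=u_\perp=0$ and $\nabla H=-J^{-3}\nabla J$. Then \eqref{eq:L} gives
$$\mathfrak b(\psi,\psi)=\int_\Omega\big\{J^{-1}|\partial_aX\psi_x|^2+J^{-3}\dot j^2\big\},$$
and \eqref{eq:coer} follows again.

\subsection{Invertibility of the linearization}

\begin{prop}\label{prop:iso}
The operator $\sL:\sU\to\sY$ is an isomorphism.
\end{prop}

\begin{proof}
\emph{Injectivity.} If $\sL\dot U=0$, then $\dot j=\Div(A\dot\xi)$. The field $A\dot\xi$ at $x=L$ is divergence-free and is annihilated by $\Pi$, so it vanishes. Hence $\psi=(\partial_aX)^{-1}\dot\xi$ belongs to $\sH$ and $\mathfrak b(\psi,\psi)=0$. By \eqref{eq:coerH}, $\dot U=0$.

\emph{Reduction of the right-hand side.} Let $\sY_2$ consist of the elements of $\sY$ such that $k_0=k_L=0$, $F_1,F_2\in L^2H^\sigma$, and
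\begin{equation}\label{eq:RR}
F_2=\partial_xR+\nabla R'\qquad\text{for some }R,R'\in L^2H^s .
\end{equation}
By the Hodge decomposition on $\TT$, \eqref{eq:RR} holds as soon as $F_2,F_3\in L^2H^\sigma$. We show that every element $(F_1,F_2,k_0,k_L,\ell)$ of $\sY$ lies in $\sL\sU+\sY_2$.

The $2$-form $\Theta=dx\wedge(F_2\cdot da)+F_3\,da_1\wedge da_2$ is closed. Its push-forward by $\Psi$ is therefore
$$dx\wedge(N_2\cdot d\by)+N_3\,dy\wedge dz,\qquad N_2,N_3\in E,\quad \curl N_2=\partial_xN_3 .$$
Apply Proposition~\ref{prop:lin} with $b=0$ in the variables $(x,\by)$. We use these $N_2,N_3$, the boundary values $(k_0/J^2)\circ\Psi^{-1}$ and $(k_L/J^2)\circ\Psi^{-1}$, zero in place of $\ell$, and $N_1=(F_1/J^2)\circ\Psi^{-1}+c_1$, where the constant $c_1$ ensures compatibility. If $(j^\sharp,Z^\sharp)$ is the solution, the field $v^\sharp=(-j^\sharp,Z^\sharp)\in\sU$ satisfies
$$\Div_\bx v^\sharp=-N_1,\qquad d(v^\sharp\cdot d\bx)=\Psi_*\Theta+\lambda(\by)\,dy\wedge dz,\qquad \lambda\in H^\sigma(\TT).$$
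Define $\dot U\in\sU$ by $\dot u=v^\sharp\circ\Psi$. Then $\dot j(0)=k_0$ and $\dot j(L)=k_L$. The change of variables formula for the divergence gives
$$F_1+c_1J^2=J\partial_x(\dot j/J)-J\Div(A\dot Z/J).$$
So $\sL_1-F_1$ is a combination of $1,\dot j,\dot Z,\dot\xi,\partial_a\dot\xi$ with smooth coefficients, and it lies in $L^\infty H^\sigma$. Pulling back the second equation for $v^\sharp$ gives
$$\partial_x(\partial_aX^T\dot u_\perp)-\nabla(\dot u_1+w\cdot\dot u_\perp)=F_2+G_2 .$$
Here $G_2$ comes from the pull-back of $\lambda\,dy\wedge dz$, a closed form with coefficients in $L^\infty H^\sigma$. Hence $G_2$ has the form \eqref{eq:RR}. The other terms of $\sL_2$ lie in $L^\infty H^\sigma$, and they also have that form because $\dot\xi$ and $\int_0^x\dot j$ belong to $L^\infty H^s$. Thus $\sL\dot U-(F_1,F_2,k_0,k_L,\ell)\in\sY_2$.

\emph{Solution for a right-hand side in $\sY_2$.} We look for
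$$\dot j=\int_0^x\langle F_1\rangle+\Div(J\psi),\qquad A\dot\xi=\frac xL\,\ell-\int_0^x\nabla\Delta^{-1}\big(F_1-\langle F_1\rangle\big)+J\psi,\qquad\psi\in\sH .$$
All the equations except $\sL_2=F_2$ then hold. By \eqref{eq:L} and \eqref{eq:RR}, the remaining one has the form
$$\mathfrak b(\psi,\chi)=\int_\Omega\{R\cdot\chi_x+R'\Div\chi\}\qquad\text{for all }\chi\in\sH,$$
with new $R,R'\in L^2H^s$. It is uniquely solvable by \eqref{eq:coerH} and the Lax--Milgram theorem.

Translations in $a$ preserve $\sH$, and the coefficients of $\mathfrak b$ are smooth. Difference quotients in $a$ thus show that $(R,R')\mapsto(\psi_x,\Div\psi)$ is bounded on $L^2H^m$ for every integer $m\ge0$. By interpolation it is bounded on $L^2H^s$. Hence $\dot j,\dot Z\in L^2H^s$. The equations $\sL_1=F_1$ and $\sL_2=F_2$ then give $\dot j_x,\partial_x\dot u_\perp\in L^2H^\sigma$, so $\dot U\in\sU$.
\end{proof}

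\subsection{Proof of Theorem \ref{thm:general}}\label{sec:end}

By Lemma~\ref{lem:inv}, applied to $\Phi_\partial\circ X^*$ at $x=0$ and $x=L$, the new $\xi_0,\xi_L$ are close to $\xi_0^*,\xi_L^*$ in $H^s$. The implicit function theorem gives a locally unique zero $U(\sD)$ of $\mathcal F$, depending smoothly on $\sD$.

As in Subsection~\ref{sec:proof}, $J=\det\partial_aX$. Now $\xi(L)-\xi_L=A^*(L)^{-1}\nabla\varphi$, and \eqref{eq:piola} again gives $\Div(\widetilde A\nabla\varphi)=0$ with $\widetilde A$ close to $\mathrm{Id}$. So $\xi(L)=\xi_L$. The argument of Paragraph~\ref{sec:regx} needs only $Y\in L^\infty(C^\alpha\cap H^\sigma)$ and a positive lower bound for $J$. It shows that $\Psi\in C^{1,\alpha}\cap H^s$. Since $\Psi$ is $C^1$-close to $\Psi^*$, it is a diffeomorphism, and its inverse provides the solution.

Finally, let $\tau_t$ be the translation by $t$ in the variable $a$; it is strongly continuous on $\sU$. As $\xi(L)=\xi_L$, the pair $(\tau_tU,\tau_t\sD)$ is again a zero of $\mathcal F$. Hence $\tau_tU=U(\tau_t\sD)$ for small $t$. For smooth data this is a smooth function of $t$ with values in $\sU$. So $U$ is smooth in $a$, and by \eqref{eq:Y} also in $x$. \qed

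\section{Uniqueness, minimization and counterexamples}\label{sec:min}

We return to $\oPhi=\by-xb$.

\subsection{Proof of part (iii) of Theorem \ref{thm:main}}

In view of \eqref{eq:int}, part (iii) follows from the next statement.

\begin{prop}\label{prop:uniq}
There is $\rho>0$ with the following property. Let $\Phi,\widehat\Phi$ be solutions for the same data, with $\nabla H$, $\nabla(\Phi-\oPhi)$ and $\nabla(\widehat\Phi-\oPhi)$ bounded by $\rho$. If the velocity of $\Phi$ satisfies $v\in C^1(D)$ and $d\,|\nabla v|\le\rho$, then $\widehat\Phi=\Phi$.
\end{prop}

\begin{proof}
Pass to streamline coordinates for both solutions, and write $[h]=\widehat h-h$. We have $d\,(|U_x|+|\partial_aU|)\le C\rho$. Since $[\xi]$ vanishes at $x=0$ and $x=L$, Hardy's inequality gives $\|[\xi]/d\|_{L^2}\le C\|[U]\|_{L^2}$.

For Lipschitz $\xi$, mollification in $a$ shows that, for every $x\in[0,L]$,
$$\det\partial_a\xi(x)-\det\partial_a\xi(0)=\Div\int_0^x\adj(\partial_a\xi)W .$$
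Also $\Div(\adj(\partial_a[\xi])W)=\Div(\adj(\partial_aW)[\xi])$ and $j=\Div\xi+\det\partial_a\xi$. Therefore
$$[j]=\Div\Big([\xi]+\int_0^xR_1\Big),\qquad R_1=\adj(\partial_a\widehat\xi)[W]+\adj(\partial_aW)[\xi],$$
and $\Div\int_0^LR_1=0$. Next,
$$[\partial_a\xi^TV]=\partial_a\widehat\xi^{\,T}[V]+\nabla([\xi]\cdot V)-\partial_aV^T[\xi].$$
So the second equation of \eqref{eq:lin} yields
\begin{equation}\label{eq:diff}
[Z]_x+\nabla([j]-b\cdot[Z])=\partial_xR_2+\nabla R_3-[j]\nabla H,
\end{equation}
with
$$R_2=[jV]-\partial_a\widehat\xi^{\,T}[V]+\partial_aV^T[\xi],\qquad R_3=\Big[\frac{j^2+|Z|^2}{J}\Big]-[W]\cdot V-[\xi]\cdot V_x .$$
Each $R_i$ is bounded pointwise by $C\rho(|[U]|+|[\xi]|/d)$, hence in $L^2$ by $C\rho\|[U]\|_{L^2}$. The field
$$\chi=[\xi]+\int_0^xR_1-\frac xL\int_0^LR_1$$
belongs to $\sH$. It satisfies $\Div\chi=[j]$ and $\|\chi_x-[Z]-[j]b\|_{L^2}\le C\rho\|[U]\|_{L^2}$. Testing \eqref{eq:diff} with $\chi$, the terms containing $b$ cancel and we get $\|[U]\|_{L^2}^2\le C\rho\|[U]\|_{L^2}^2$. For small $\rho$ this forces $[U]=0$, hence $[\xi]=0$.
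\end{proof}

\subsection{Proof of part (iv) of Theorem \ref{thm:main}}

For each label $a$ we construct a subsolution $\Sigma(\cdot,a)$ of the Hamilton--Jacobi equation $\frac12|\nabla_\bx\Sigma|^2=H(a)-p$, with equality on the streamline $\{\Phi=a\}$. For $\bx=(x,\by)\in D$ and $a\in\RR^2$, put
$$r=\by-X(x,a),\qquad \tau=\min(1,|r|/d).$$
Below, $u,e,w,V$ are evaluated at $(x,a)$. If $H$ is unbounded, the inequalities are claimed only for $|a-\Phi(\bx)|$ bounded by a fixed constant. In both cases $|H(a)-H(\Phi(\bx))|\le C\delta$, because a bounded $H$ is periodic.

Let $\vartheta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
$$\Sigma_0(\bx,a)=\int_0^xe(t,a)\,dt+b\cdot r+\vartheta(|r|/d)\,V\cdot r .$$
If $|r|\le d$, then $\nabla_\bx\Sigma_0=(u_1+V_x\cdot r,\,u_\perp)$. Along the streamline, $\frac12|u|^2=H(a)-p(x,X)$ and $u_1V_x=-\nabla_\by p(x,X)$. Hence
$$\tfrac12|\nabla_\bx\Sigma_0|^2-H(a)+p(\bx)=p(x,X+r)-p(x,X)-\nabla_\by p(x,X)\cdot r+\tfrac12(V_x\cdot r)^2 .$$
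If $|r|\ge d$, then $\nabla_\bx\Sigma_0=\overline v+O(\delta)$, while
$$H(a)-p(\bx)=\tfrac12|v(\bx)|^2+H(a)-H(\Phi(\bx))=\tfrac12|\overline v|^2+O(\delta).$$
By \eqref{eq:int}, we have in both regions
\begin{equation}\label{eq:S0}
\tfrac12|\nabla_\bx\Sigma_0|^2-H(a)+p\le C\delta\tau^2,\qquad |\nabla_\bx\Sigma_0-u|+|v(\bx)-u|\le C\delta\tau .
\end{equation}

To correct the sign of the error, let $\Sigma_1=\Gamma(x,r)$, where
$$\Gamma(x,r)=\Big(\sqrt{x^2+|r|^2}-x\Big)-\Big(\sqrt{(L-x)^2+|r|^2}-(L-x)\Big).$$
Since $1-t/\sqrt{t^2+|r|^2}$ is comparable to $\min(1,|r|^2/t^2)$, we have
$$-C\tau^2\le\Gamma_x\le-c\tau^2,\qquad |\nabla_r\Gamma|\le C\tau .$$
Now $\nabla_\bx\Sigma_1=(\Gamma_x-w\cdot\nabla_r\Gamma,\nabla_r\Gamma)$. So $|\nabla_\bx\Sigma_1|\le C\tau$ and $u\cdot\nabla_\bx\Sigma_1=u_1\Gamma_x\le-c\tau^2$. For $\Sigma=\Sigma_0+\theta\Sigma_1$ with $0<\theta\le1$, \eqref{eq:S0} gives
$$\tfrac12|\nabla_\bx\Sigma|^2-H(a)+p\le(C\delta-c\theta+C\theta^2)\tau^2 .$$
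Fix $\theta$ small, and then decrease $\varepsilon$. We obtain
\begin{equation}\label{eq:HJ}
H(a)-p\ge\tfrac12|\nabla_\bx\Sigma|^2+c\tau^2,\qquad |\nabla_\bx\Sigma-v(\bx)|\le C\tau,
\end{equation}
with equalities when $a=\Phi(\bx)$.

The function $\Sigma$ is of class $C^1$ on $D\times\RR^2$, and all its first derivatives are bounded. For the derivatives in $a$, this uses $\nabla e\in L^1(0,L;L^\infty)$ and $d\,|\partial_aV|\le C\delta$. Let $\widehat\Phi=(\widehat f,\widehat g)$ be admissible. Then $\widehat\Sigma(\bx)=\Sigma(\bx,\widehat\Phi(\bx))$ is Lipschitz and periodic, and its boundary values do not depend on $\widehat\Phi$. Since $\widehat v\cdot\nabla\widehat f=\widehat v\cdot\nabla\widehat g=0$,
$$\widehat v\cdot(\nabla_\bx\Sigma)(\bx,\widehat\Phi)=\det(\nabla\widehat f,\nabla\widehat g,\nabla\widehat\Sigma).$$
The integral $I_0$ of this Jacobian determinant over $\sP$ depends only on the boundary values. Taking $a=\widehat\Phi(\bx)$ in \eqref{eq:HJ}, we find
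$$I(\widehat\Phi)-\int_\sP p\ \ge\ I_0+\int_\sP\Big\{\tfrac12|\widehat v-\nabla_\bx\Sigma|^2+c\tau^2\Big\}.$$
For $\widehat\Phi=\Phi$, equality holds and the last integral vanishes. Since $|r|=|X(x,\Phi)-X(x,\widehat\Phi)|\ge\frac12|\widehat\Phi-\Phi|$, the second inequality in \eqref{eq:HJ} now gives \eqref{eq:min}.

If $H$ is unbounded, it is the sum of a periodic function and of $a\mapsto h\cdot a$, with $h\ne0$. Choose an admissible pair that is constant on a ball in $\sP$, and subtract from it $t\varphi h$, where $\varphi\ge0$ is a bump function in this ball, extended periodically. The velocity is unchanged, and $I\to-\infty$ as $t\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

(a) Let $h(z)$ be periodic, small in $H^s$, and in no $H^t$ with $t>s$. Put
$$f=y-xh(z),\qquad g=c_1\int_0^z(1+h^2)^{-1/2},$$
with $c_1$ chosen so that $g-z$ is periodic. Then $v=c_1(1+h^2)^{-1/2}(1,h,0)$ depends only on $z$ and has constant length. So $\curl v$ is parallel to $v$, and \eqref{eq:main} holds with $H=0$. The boundary values of $\Phi-\oPhi$ are small in $H^s$, so they have an extension that is small in $H^{s+1/2}(\sP)$. By Theorem~\ref{thm:main}(iii), $\Phi$ is the solution for these data, and $f\notin H^t(\sP)$ for $t>s$.

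(b) Let $\mu(y)$ be periodic with mean $1$, close to $1$ in $H^s$, and in no $H^t$ with $t>s$. For small $c_1\ne0$, put
$$f=\int_0^y\mu,\qquad g=z-\frac{c_1x(L-x)}{2\mu^2},\qquad H=\frac{\mu^2}2+\frac{c_1^2L^2}{8\mu^2}+c_1g,$$
where in $H$ we regard $\mu$ as a function of $f$. Then $v=(\mu,\,0,\,c_1(L/2-x)/\mu)$ solves the Euler equation with $p=c_1z$, and $\frac12|v|^2+p=H(f,g)$. This gives \eqref{eq:main}. The data are small in the stated spaces, and $g\notin H^t(\sP)$ for $t>s$.

(c) Let $\chi$ be smooth, equal to $1$ for $|\by|\le r_0$ and to $0$ for $|\by|\ge2r_0$, with $r_0$ small. Take $H=f/N$, $\Phi_\partial(L,\by)=\by$ and
$$\Phi_\partial(0,\by)=\by-\frac1N\sum_{k=1}^N\by\,\chi(2^k\by),$$
where the sum is extended periodically. The second derivatives of the $N$ terms are supported in non-overlapping annuli and have equal $L^2$ norms. So $\|\Phi_\partial-\oPhi\|_{H^2}=O(N^{-1/2})$, and the harmonic extension of $\Phi_\partial-\oPhi$ is smooth and $O(N^{-1/2})$ in $H^{5/2}(\sP)$.

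Suppose that $\Phi\in C^2(\overline D)$ is a solution. It vanishes on a disc in $\{x=0\}$. On this disc, $\nabla f$ and $\nabla g$ are normal to the boundary. So $v=0$ there, and hence $(\curl v)_1=0$. The equation $\nabla g\cdot\curl v=-\partial_fH$ then reads $0=-1/N$, a contradiction.

(d) Let $\rho$ be as in Proposition~\ref{prop:uniq}, let $\kappa=2\pi/P_y$ and $l_N=\sum_{n=1}^N1/n$, and set
$$\Phi_N=(y+F_N,z),\qquad F_N=\frac{\rho}{\kappa\,l_N}\sum_{n=1}^N\frac{e^{-\kappa nx}\cos(\kappa ny)}{n^2}.$$
As $F_N$ is harmonic, the flow is irrotational and $\Phi_N$ solves \eqref{eq:main} with $H=0$. The sums $\sum_{n\le N}\sin(\kappa ny)/n$ are uniformly bounded, so $\|\Phi_N-\oPhi\|_{C^1(\partial D)}=O(1/l_N)$. Also $d\,|\nabla^2F_N|=O(1/l_N)$. On the other hand $\|\nabla F_N\|_{L^\infty}=\rho$, the maximum being attained at the origin. For large $N$, Proposition~\ref{prop:uniq} shows that any solution with the same data and $\|\nabla(\Phi-\oPhi)\|_{L^\infty}<\rho$ would equal $\Phi_N$, which is impossible. \qed

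\end{document}
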